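# The Tate and standard conjectures in families over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milne showed that the Lefschetz standard conjecture over finite fields implies the Tate conjecture and the Hodge standard conjecture for abelian varieties. Both conclusions have since been proved outright. We show that the Lefschetz conjecture has the same consequences well beyond abelian varieties: it makes both statements pass from the powers of one fibre of a family to the powers of almost every fibre. For the Tate conjecture, the first fibre may be singular. We also give two unconditional variants.

**Contents.** 1. The fixed part of a family. 2. Tate classes on a general fibre. 3. Proof of Theorem 1. 4. Proof of Theorem 2. 5. Unconditional variants.

Fix an algebraic closure $\mathbb F$ of $\mathbb F_p$ and a prime $\ell\neq p$. A *variety* is smooth, projective, and geometrically connected, and $H^*(Y)$ is the $\ell$-adic cohomology of $Y_{\mathbb F}$. A class is *algebraic* (resp. *$\mathbb Q_\ell$-algebraic*) if it is a $\mathbb Q$-linear (resp. $\mathbb Q_\ell$-linear) combination of cycle classes on $Y_{\mathbb F}$.

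Let $Y$ have dimension $d$, and let $L$ be an ample class.

- The *Lefschetz standard conjecture* asks that the inverses of the isomorphisms $L^{d-j}\colon H^j(Y)\to H^{2d-j}(Y)$ be algebraic.
- The *Hodge standard conjecture* asks that $(-1)^r\langle L^{d-2r}x\cdot x\rangle>0$ for every nonzero primitive algebraic class $x$ of codimension $r\le d/2$.
- The *full Tate conjecture* asks that, for each $r$, the rank of the group of codimension $r$ cycles on $Y_{\mathbb F}$ modulo numerical equivalence equal the number of Frobenius eigenvalues on $H^{2r}(Y)(r)$ that are roots of unity.

A *Tate class* is an element of $H^{2r}(Y)(r)$ fixed by a power of Frobenius. If all Tate classes are $\mathbb Q_\ell$-algebraic and Frobenius is semisimple, then the full Tate conjecture holds. That conjecture in turn implies, for every $\ell\ne p$, that the algebraic classes form a $\mathbb Q$-structure on the Tate classes and that homological and numerical equivalence agree (Tate 1994, §2). For $Y\times Y$, it implies that Frobenius is semisimple on $H^*(Y)$.

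A *family* is a smooth projective morphism $f\colon X\to S$, with a relatively ample class $L$, whose fibres are varieties of dimension $d\geq1$. The base $S$ is smooth, geometrically connected, and of positive dimension over a finite field. We require that the Zariski closure $G$ of the image of $\pi_1(S)$ on the cohomology of a fibre be connected. This can always be arranged by passing to a finite étale cover of $S$. *Almost every* closed fibre means the fibres over a set of closed points of Dirichlet density one.

Let $\mathcal X\to C$ be a projective morphism from a smooth scheme to a smooth connected curve over $\mathbb F$, and let $0\in C$. Suppose that, away from $0$, it is the pull-back of $X$ by a morphism $C\smallsetminus\{0\}\to S$, and that $\mathcal X_0$ is a reduced divisor with strict normal crossings. We then call $\mathcal X_0$ a *semistable fibre* of the family. Its *strata* are the connected components of the intersections of its irreducible components. A closed fibre of $f$ is a semistable fibre with one stratum.

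**Theorem 1.** *Assume the Lefschetz standard conjecture for varieties over $\mathbb F$. If the full Tate conjecture holds for all finite products of the strata of one semistable fibre of a family, then it holds for all powers of almost every closed fibre.*

A variety is of *abelian type* if its motive is a summand of a sum of Tate twists of motives of abelian varieties. The Hodge conjecture for CM abelian varieties was proved in OpenAI 2026. By Milne 1999 and 2002, the full Tate and Hodge standard conjectures therefore hold for abelian varieties over $\mathbb F$; see Milne 2026. This supplies the hypothesis of Theorem 1 in many cases.

**Corollary.** *Assume the Lefschetz standard conjecture for varieties over $\mathbb F$. If a family has a semistable fibre whose strata are of abelian type, then the full Tate conjecture holds for all powers of almost every closed fibre.*

In the next two statements, powers of fibres carry the product polarization defined by $L$.

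**Theorem 2.** *Assume the Lefschetz standard conjecture for varieties over $\mathbb F$. If the full Tate and Hodge standard conjectures hold for all powers of one closed fibre of a family, then they hold for all powers of almost every closed fibre.*

**Theorem 3.** *The following statements hold unconditionally.*

*(a) If a family has a semistable fibre whose strata are of abelian type, then the Tate classes on all powers of almost every closed fibre are $\mathbb Q_\ell$-linear combinations of motivated classes.*

*(b) Let $A$ be an abelian variety of even dimension over a sufficiently large finite field, embedded by the $k$th power of a very ample sheaf, $k\geq2$. The full Tate conjecture and the standard conjectures hold for all powers of almost every smooth hyperplane section of $A$.*

We do not prove the Lefschetz standard conjecture, so Theorems 1 and 2 are conditional in the same way as the theorems of Milne 2020. The method does not reach the exceptional fibres, nor does it show that the general fibres are of abelian type.

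The use of the Lefschetz standard conjecture to deform algebraic classes goes back to Abdulali 1994 and André 1996, 2006. Section 1 extends Proposition 2.1 of Milne 2020, which treats abelian schemes over complete curves, to arbitrary families with singular fibres. Frobenius tori are due to Serre 1981; see also Chin 2004. Zarhin 1996 and Milne 2019 treat cases in which the Tate classes on all powers of a variety come from its square. We combine Frobenius with monodromy invariants of all degrees, and so need no restriction on the type of $G$. Theorem 2 is modelled on the descent of polarizations in Milne 2002.

Sections 1 and 2 contain the two steps of the proof of Theorem 1, which are put together in Section 3. The other theorems are proved in Sections 4 and 5. We use the basic facts on the standard conjectures in Kleiman 1968 freely.

## 1 The fixed part of a family

In this section we work over $\mathbb F$ and omit Tate twists.

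**1.1.** Let $Y$ be a variety of dimension $d+1$ with an ample class $L$, and let $g\colon Y\to\bar C$ be a surjection onto a smooth complete curve. No fibre is assumed to be smooth. Write $F$ for cup product with the class of a fibre, so that $F^2=0$, and put
$$M=H^*(Y)/\ker F.$$
Let $\iota\colon U\hookrightarrow\bar C$ be a dense open subset on which the sheaves $\mathcal V^j=R^jg_*\mathbb Q_\ell|_U$ are lisse.

**Lemma 1.2.** *(a) Restriction identifies $M^j$ with $H^0(U,\mathcal V^j)$.*

*(b) For $j\le d$, the map $L^{d-j}\colon M^j\to M^{2d-j}$ is bijective.*

*(c) Let $a\in H^j(Y)$ with $j\le d$. If $Fa=0$ and $L^{d+1-j}a\in\operatorname{im}F$, then $a\in\operatorname{im}F$.*

*Proof.* By the decomposition theorem (Beilinson et al. 1982, §§5.3–5.4),
$$Rg_*\mathbb Q_\ell\simeq\bigoplus_j{}^pR^j[-j],\qquad {}^pR^j\simeq(\iota_*\mathcal V^{j-1})[1]\oplus\mathcal P^j,$$
with $\mathcal V^{j-1}$ semisimple and $\mathcal P^j$ punctual. The operator $F$ comes from $H^2(\bar C)$, so it respects this decomposition. Its only nonzero components are the maps $H^0(\iota_*\mathcal V^j)\to H^2(\iota_*\mathcal V^j)$ from invariants to coinvariants, which are bijective by semisimplicity.

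Thus $\operatorname{im}F\subset\ker F\subset H^j(Y)$ is the perverse filtration (cf. de Cataldo and Migliorini 2005). Its top quotient is $H^0(U,\mathcal V^j)$, which gives (a), and its middle quotient is $\mathbb H^0(\bar C,{}^pR^j)$. Statements (b) and (c) now follow from the relative hard Lefschetz isomorphisms $L^k\colon{}^pR^{d+1-k}\to{}^pR^{d+1+k}$ (Beilinson et al. 1982, 5.4.10). ∎

The algebra of algebraic correspondences is not known to be semisimple in characteristic $p$, even under the Lefschetz standard conjecture. We therefore construct the splitting we need by hand.

**Proposition 1.3.** *If the Lefschetz standard conjecture holds for $Y$, then there is an algebraic correspondence $u\colon H^{*+2}(Y)\to H^*(Y)$ such that $uF$ induces the identity on $M$.*

*Proof.* For $j\le d$, let $\theta_j\colon H^{2d+2-j}(Y)\to H^j(Y)$ be the inverse of $L^{d+1-j}$, and put
$$E_j=\theta_jFL^{d-j}\in\operatorname{End}H^j(Y).$$
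This is algebraic. It kills $\ker F$, and so it acts on $M^j$. By 1.2(b), $M^j=P^j\oplus LM^{j-2}$, where $P^j$ is the kernel of $L^{d+1-j}$ on $M^j$.

As $FL^{d+1-j}E_j=F^2L^{d-j}=0$, we have $E_jM^j\subset P^j$. For $b\in H^{j-2}(Y)$, the class $E_jLb=Fb$ vanishes in $M$. Conversely, let $b\in H^j(Y)$, and suppose that $a=E_jb$ vanishes in $M$. Since $L^{d+1-j}a=FL^{d-j}b$, Lemma 1.2(c) gives $a=Fa'$ for some $a'$. Then $FL^{d-j}(b-La')=0$, so $b=La'$ in $M$ by 1.2(b). Therefore $E_j$ is zero on $LM^{j-2}$ and bijective on $P^j$.

The characteristic polynomial of $E_j$ on $H^j(Y)$ has rational coefficients. Hence there is an $h_j\in\mathbb Q[t]$ such that $h_j(E_j)E_j$ induces the projection $M^j\to P^j$.

Write $x\in M^i$ as $\sum_mL^mx_j$, where $j=i-2m$, $x_j\in P^j$, and $0\le m\le d-j$. Then
$$L^{d-j-m}x\in L^{d-j}(x_j+LM^{j-2}),$$
and so $x_j=h_j(E_j)\theta_jL^{d-j-m}Fx$. We can take
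$$u=\sum_mL^mh_j(E_j)\theta_jL^{d-j-m}\quad\text{on }H^{i+2}(Y).\qquad∎$$

**Proposition 1.4.** *Assume the Lefschetz standard conjecture for varieties over $\mathbb F$. Let $f\colon\mathcal X\to C$ be a flat projective morphism from a smooth connected scheme to a smooth curve. Let $\mathcal X_s$ be a smooth fibre, and let $I\subset H^*(\mathcal X_s)$ be the space of monodromy invariants.*

*(a) For every smooth fibre $\mathcal X_t$, there is an algebraic correspondence $\tau_{s,t}\colon H^*(\mathcal X_t)\to H^*(\mathcal X_s)$ with image $I$ that induces parallel transport on the invariants.*

*(b) Let $\mathcal X_0=\sum m_iZ_i$ be a fibre whose components $Z_i$ are smooth. There are degree-preserving algebraic correspondences*
$$H^*(\mathcal X_s)\xrightarrow{\ \rho\ }\bigoplus_iH^*(Z_i)\xrightarrow{\ \tau\ }H^*(\mathcal X_s)$$
*whose composite is the identity on $I$.*

*Proof.* Choose a projective closure of $\mathcal X$ over the completion $\bar C$ of $C$, and an alteration $\phi$ of it by a variety $Y$ (de Jong 1996, 4.1). Let $e=\deg\phi$. We use the notation of 1.1, with $U\subset C$ so small that $f$ is smooth over $U$.

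Define $\alpha\colon H^*(Y)\to H^*(\mathcal X)$ by $\alpha(y)=\phi_*(y|_{Y_C})$. For a smooth component $z\colon Z\hookrightarrow\mathcal X$ of a fibre, put $\alpha_Z=z^*\alpha$, and let $\beta_Z$ be the composite
$$H^*(Z)\xrightarrow{z_*}H_c^{*+2}(\mathcal X)\xrightarrow{\phi^*}H^{*+2}_c(Y_C)\to H^{*+2}(Y).$$
Both are algebraic: they are defined by the refined pull-back of the graph of $\phi$ to $Y_C\times Z$, which is supported on the complete scheme $Y_C\times_{\mathcal X}Z$. When $Z=\mathcal X_s$, we write $\alpha_s$ and $\beta_s$.

By 1.2(a), $\alpha_s$ is the composite of $H^*(Y)\to M$ with the trace map
$$M=\bigoplus_j H^0(U,\mathcal V^j)\xrightarrow{\phi_*}\bigoplus_jH^0(U,R^jf_*\mathbb Q_\ell)=I.$$
Its image is $I$ because $\phi_*\phi^*=e$. In particular, every invariant class extends to $\mathcal X$.

Let $\xi\in H^*(\mathcal X)$, and choose $y\in H^*(Y)$ with the same image as $\phi^*\xi$ in $\bigoplus H^0(U,\mathcal V^j)$. Then
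$$\sum_im_i\beta_{Z_i}(\xi|_{Z_i})=\phi^*([\mathcal X_0]\cup\xi)=Fy.$$
For the second equality, note that the class of a fibre in $H^2_c(\mathcal X)$ does not depend on the fibre. We may therefore replace $0$ with a point of $U$, over which $\phi^*\xi$ and $y$ have the same restriction.

Put $\tau=e^{-1}\sum_im_i\alpha_su\beta_{Z_i}$. By 1.3,
$$\tau\big((\xi|_{Z_i})_i\big)=e^{-1}\alpha_s(y)=\xi|_{\mathcal X_s}.\tag{1}$$
Taking $\mathcal X_0=\mathcal X_t$ proves (a).

For (b), put $\rho=(e^{-1}\alpha_{Z_i}u\beta_s)_i$. If $x\in I$, then $\xi=e^{-1}\alpha u\beta_sx$ restricts to $\rho x$ on the $Z_i$ and to $\tau_{s,s}x=x$ on $\mathcal X_s$. Now (1) gives $\tau\rho x=x$. ∎

## 2 Tate classes on a general fibre

No conjecture is assumed in this section.

**2.1.** Let $X\to S$ be a family and $V$ the cohomology of a fibre, so that $G\subset\operatorname{GL}(V)$. For a closed point $s$ with residue field of order $q_s$, we identify $V$ with $H^*(X_s)$ by choosing a path, and we write $\gamma_s\in G(\mathbb Q_\ell)$ for the geometric Frobenius element. The class $L$ spans a copy of $\mathbb Q_\ell(-1)$ in $V$, on which $G$ acts by a character $\nu$ with $\nu(\gamma_s)=q_s$.

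A *flat class* is a $G$-invariant element of $V^{\otimes n}(r)=H^*(X_s^n)(r)$. By Deligne 1974 it has degree $2r$. It defines a Tate class on the $n$th power of every closed fibre.

Suppose that $G$ is reductive. We call $s$ *general* if every positive power of $\gamma_s$ generates a Zariski-dense subgroup of a maximal torus of $G$.

**Lemma 2.2** (Serre). *If $G$ is reductive, then almost every closed point is general.*

*Proof.* Fix a maximal torus $T$ over $\bar{\mathbb Q}_\ell$, with weights $\chi_1,\dots,\chi_N$ on $V$. Let $R_0\subset\mathbb Z^N$ be the group of relations among them. Conjugate the semisimple part of $\gamma_s$ to an element $t_s$ of $T$, and put $\alpha_i=\chi_i(t_s)$. Let $R_s\supset R_0$ consist of the $(n_i)$ for which $\prod\alpha_i^{n_i}$ is a root of unity.

The $\alpha_i$ are Weil numbers and are units away from $p$. By the product formula and Kronecker's theorem, $(n_i)\in R_s$ if and only if $\sum n_iv(\alpha_i)=0$ for all valuations $v$ above $p$. The ratios $v(\alpha_i)/v(q_s)$ are slopes of crystalline cohomology (Katz and Messing 1974). They lie in $[0,d]$ and have denominators at most $N$. Hence only finitely many groups $R_s$ occur. Moreover, the roots of unity in question have degree at most $N!$ over $\mathbb Q$, so their orders divide a fixed integer $m$.

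For each group $R\neq R_0$ that occurs, choose an element of $R\smallsetminus R_0$, and let $\lambda_R$ be the nontrivial character of $T$ it defines. The product of the functions $w\lambda_R^m-1$, over all such $R$ and all $w$ in the Weyl group, extends to a nonzero regular class function $\Phi$ on $G$.

If $\Phi(\gamma_s)\neq0$, then $R_s=R_0$, so every positive power of $t_s$ generates a dense subgroup of $T$. The centralizer of $t_s$ is then $T$. Thus $\gamma_s$ is semisimple, and $s$ is general.

As $G$ is connected, the zeros of $\Phi$ in the image of $\pi_1(S)$ form a closed subset of Haar measure zero. The Chebotarev density theorem completes the proof. ∎

Let $\Gamma_s\in H^{2d}(X_s\times X_s)(d)$ be the class of the graph of Frobenius. We order the factors so that it corresponds to $\gamma_s$ under the $G$-equivariant isomorphism $H^*(X_s\times X_s)(d)\simeq\operatorname{End}(V)$.

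**Proposition 2.3.** *Let $G$ be reductive and $s$ general. Every Tate class on $X_s^n$ is a finite sum*
$$\sum_mP_m(\Gamma_s^{\otimes m}),\tag{2}$$
*where $P_m$ is a flat class on $X_s^{2m}\times X_s^n$, acting as a correspondence.*

*Proof.* Let $x\in W=H^{2r}(X_s^n)(r)$ be a Tate class. It is fixed by the maximal torus $T$ generated by $\gamma_s$, and $T$ is the centralizer of $\gamma_s$. Therefore
$$g\gamma_sg^{-1}\mapsto gx$$
is a $G$-equivariant regular map from the conjugacy class $O\simeq G/T$ to $W$.

Since $\gamma_s$ is semisimple, $O$ is closed in $G$. The determinant is constant on $O$, so $O$ is closed in $\operatorname{End}(V)$ as well. Taking invariants under a reductive group is exact, so our map extends to a $G$-equivariant polynomial map $P\colon\operatorname{End}(V)\to W$.

The homogeneous part of $P$ of degree $m$ comes from an equivariant linear map $P_m\colon\operatorname{End}(V)^{\otimes m}\to W$. By Poincaré duality, this is an invariant element of $H^*(X_s^{2m+n})(md+r)$, that is, a flat class. The equality $x=P(\gamma_s)$ is (2). ∎

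**Corollary 2.4.** *Let $G$ be reductive and $s$ general. If the flat classes on the powers of $X_s$ are $\mathbb Q_\ell$-algebraic, then those powers satisfy the full Tate conjecture.*

*Proof.* The classes (2) are $\mathbb Q_\ell$-algebraic, and $\gamma_s$ is semisimple. ∎

## 3 Proof of Theorem 1

Let $\mathcal X_0\subset\mathcal X$ be a semistable fibre such that all finite products of its strata satisfy the full Tate conjecture.

**Lemma 3.1.** *The $n$-fold fibre product of $\mathcal X$ over $C$ has a projective desingularization $\mathcal X_n$, unchanged away from $0$, with the following property. Each component $Z$ of the fibre at $0$ is smooth, and both $Z$ and $Z\times Z$ satisfy the full Tate conjecture.*

*Proof.* Near the special fibre, the fibre product is étale locally the product of an affine space with the toric scheme
$$x_{1,1}\cdots x_{1,a_1}=\dots=x_{n,1}\cdots x_{n,a_n}.$$
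It is a toroidal embedding without self-intersection. Its locally closed strata over $0$ are the products of those of $\mathcal X_0$. A regular projective subdivision of its cone complex gives a desingularization $\mathcal X_n$ whose special fibre has smooth components (Kempf et al. 1973, II, §2; Kato 1994, §§9–10). Each locally closed stratum of that fibre is a torsor under a split torus over a stratum of the fibre product.

Such torsors are Zariski locally trivial. Hence, in the Grothendieck ring of varieties, $[Z]$ and $[Z\times Z]$ lie in the subring generated by $[\mathbb P^1]$ and the classes of the closed strata of $\mathcal X_0$.

For a Chow motive with rational coefficients, let $\delta_r$ be the difference between the two numbers that the full Tate conjecture equates in codimension $r$. It is additive in direct sums. Composed with the motivic Euler characteristic (Gillet and Soulé 2009), it defines an additive function on the Grothendieck ring of varieties. By hypothesis and the projective bundle formula, all the $\delta_r$ vanish on our subring. ∎

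We now prove the theorem. Choose a point of $C\smallsetminus\{0\}$, and let $s_1$ be its image in $S$. Let $G_{\mathrm{geom}}\subset G$ be the geometric monodromy group.

Apply 1.4(b) to $\mathcal X_n\to C$. The space $I$ contains $(V^{\otimes n})^{G_{\mathrm{geom}}}$. The correspondences $\rho$ and $\tau$ are defined over a finite field, so they commute with a power of Frobenius. Lemma 3.1 therefore gives, for all $n$:

1. $\gamma_{s_1}$ is semisimple on $(V^{\otimes n})^{G_{\mathrm{geom}}}$;
2. every flat class on $X_{s_1}^n$ is $\mathbb Q_\ell$-algebraic.

The first statement implies that $G$ is reductive. Indeed, $G_{\mathrm{geom}}$ is reductive (Deligne 1980, 3.4.1), and $\gamma_{s_1}$ generates a dense subgroup of the connected group $G/G_{\mathrm{geom}}$. A faithful representation of this quotient is a subquotient of a sum of spaces $V^{\otimes n}(r)$, hence of a sum of their $G_{\mathrm{geom}}$-invariants. Thus $\gamma_{s_1}$ is semisimple on it, and $G/G_{\mathrm{geom}}$ is a torus.

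Now let $s$ be any closed point. It can be joined to $s_1$ by a chain of smooth connected curves mapping to $S_{\mathbb F}$. By 1.4(a) and the second statement, every flat class on $X_s^n$ is $\mathbb Q_\ell$-algebraic. Theorem 1 follows from 2.2 and 2.4. ∎

For the corollary, note that the functions $\delta_r$ are nonnegative and vanish on abelian varieties. They therefore vanish on all varieties of abelian type, and this class is closed under products.

**Remark 3.2.** Fermat hypersurfaces are of abelian type (Shioda and Katsura 1979). The corollary thus applies, after the finite cover that makes $G$ connected, to every family of hypersurfaces containing a smooth Fermat member. It also applies to every family of surfaces that degenerates semistably to a union of ruled surfaces. The resulting classes need not be flat. For example, a surface of even degree in $\mathbb P^3$ has primitive cohomology of odd rank, so it always carries a nonzero primitive Tate class.

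## 4 Proof of Theorem 2

We fix an isomorphism $\mathbb Q_\ell(1)\simeq\mathbb Q_\ell$ and an embedding $\mathbb Q_\ell\hookrightarrow\mathbb C$.

**4.1.** Let $(Y,L)$ be a polarized variety of dimension $d$ satisfying the Lefschetz standard conjecture. A Weyl element of the Lefschetz $\operatorname{SL}_2$ acts on $H^*(Y)$ by the algebraic operator
$$w\Big(\frac{L^ka}{k!}\Big)=(-1)^k\frac{L^{d-j-k}a}{(d-j-k)!},\qquad a\in H^j(Y)\text{ primitive}.$$
Define a bilinear form $\psi$ by making different degrees orthogonal and putting
$$\psi(x,y)=(-1)^{i(i-1)/2}\langle x\cdot wy\rangle,\qquad x,y\in H^i(Y).$$
It is nondegenerate and $(-1)^i$-symmetric on $H^i(Y)$. The Lefschetz decomposition is orthogonal for $\psi$, and for primitive $a,b\in H^j(Y)$,
$$\psi(L^ka,L^kb)=\frac{k!}{(d-j-k)!}\,(-1)^{j(j-1)/2}\langle L^{d-j}a\cdot b\rangle.\tag{3}$$
Thus the Hodge standard conjecture says that $\psi$ is positive definite on algebraic classes.

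On a product, $w$ is the tensor product of the operators of the factors, and the sign in the definition of $\psi$ cancels the Koszul sign. So the form of a product is the ordinary tensor product of the forms.

For a family $X\to S$, let $\mathcal F_n\subset V^{\otimes n}$ be the $\mathbb Q$-span of the flat classes that are algebraic on every closed fibre.

**Proposition 4.2.** *Suppose that $G$ is reductive and that the closed fibres satisfy the Lefschetz standard conjecture. Suppose also that, for all $n$, every flat class in $V^{\otimes n}$ lies in the $\mathbb Q_\ell$-span of $\mathcal F_n$, and that $\psi$ is positive definite on $\mathcal F_n$. Then the full Tate and Hodge standard conjectures hold for the powers of $X_s$ whenever $s$ is general.*

*Proof.* The Tate conjecture follows from 2.4. For the positivity, we use the $\mathcal F_n$ to construct a compact form of $G^1=\ker\nu$, and then conjugate the normalized Frobenius element into it.

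*A category with a positive involution.* The form $\psi$ is rational and nondegenerate on $\mathcal F_n$, so
$$\mathcal F_n\otimes\mathbb Q_\ell=(V^{\otimes n})^{G^1}.$$
Let $\mathcal F(m,n)$ be the space of maps $V^{\otimes m}\to V^{\otimes n}$ defined by the correspondences in $\mathcal F_{m+n}$. These spaces are stable under composition and tensor product. They contain the Künneth projectors and $w^{\pm1}$. Hence they contain $\psi$, its dual tensor, and the permutations of the factors without Koszul signs.

It follows that $\psi$ identifies $\mathcal F_{m+n}$ with $\mathcal F(m,n)$. Explicitly, $t=\sum a_i\otimes b_i$ corresponds to $v(x)=\sum\psi(a_i,x)b_i$. Define $v'\in\mathcal F(n,m)$ by $\psi(vx,y)=\psi(x,v'y)$. As $v$ preserves the parity of degrees, $v''=v$. Taking the $a_i$ and $b_i$ homogeneous, we find
$$\operatorname{Tr}(v'v)=\sum_{i,k}\psi(a_k,a_i)\psi(b_k,b_i)=\psi(t,t),$$
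which is positive if $v\neq0$.

Extend $v\mapsto v'$ antilinearly to $\mathcal F(m,n)\otimes\mathbb C$, and adjoin direct sums and summands. The resulting category is $\operatorname{Rep}(G^1_{\mathbb C})$, because $V$ is a faithful self-dual representation of the reductive group $G^1$. The trace inequality makes it a rigid tensor $C^*$-category. Its unit is simple, its symmetry is unitary, and its nonzero objects have positive dimension.

*A compact form.* By the theorem of Doplicher and Roberts (1989), such a category has a symmetric tensor functor to finite-dimensional Hilbert spaces that preserves adjoints. Any two fibre functors over $\mathbb C$ are isomorphic (Deligne and Milne 1982, 3.2). We thus obtain a positive definite hermitian form $h$ on $V_{\mathbb C}$ such that $v'$ is the $h$-adjoint of $v$ for every $v\in\mathcal F(m,n)$.

Define an antilinear bijection $J$ by $h(x,y)=\psi(Jx,y)$, and extend it to the tensor powers. For $v\in\mathcal F(m,n)$,
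$$\psi(Jvx,y)=h(vx,y)=h(x,v'y)=\psi(vJx,y),$$
so $Jv=vJ$. In particular, $J$ preserves degrees and fixes the diagonal class $\Delta$.

The group $G^1(\mathbb C)$ consists of the automorphisms of $V_{\mathbb C}$ that commute with all the $\mathcal F(m,n)$, so it is stable under $h$-adjoints. Its unitary elements therefore form a maximal compact subgroup $K$. They preserve both $h$ and $\psi$, and so they commute with $J$.

*The Frobenius element.* Let $\delta$ act on $H^j(X_s)_{\mathbb C}$ as $q_s^{j/2}$. By Deligne 1974, it is obtained from $\gamma_s$ by replacing each eigenvalue with its absolute value. It therefore lies in the torus generated by $\gamma_s$. It is central in $G$, and it commutes with $J$.

The element $\gamma_s\delta^{-1}$ of $G^1(\mathbb C)$ is semisimple with eigenvalues of absolute value one. It lies in a compact subgroup, so some $g\in G^1(\mathbb C)$ conjugates it into $K$. Then $g\gamma_sg^{-1}$ commutes with $J$. Hence $J$ fixes
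$$g\Gamma_s=(1\otimes g\gamma_sg^{-1})\Delta.$$

*Conclusion.* The classes (2) with $P_m\in\mathcal F(2m,n)$ are algebraic, and they span the Tate classes over $\mathbb Q_\ell$ by 2.3. As the algebraic classes form a $\mathbb Q$-structure on the Tate classes, every algebraic class $x$ on $X_s^n$ is of this form. Then $gx=\sum P_m((g\Gamma_s)^{\otimes m})$ is fixed by $J$. If $x\ne0$, then
$$\psi(x,x)=\psi(gx,gx)=\psi(Jgx,gx)=h(gx,gx)>0.\qquad∎$$

We now prove Theorem 2. Let $X_{s_0}$ be the given fibre. The group $G$ is reductive by Section 3. By 1.4(a), a flat class that is algebraic at $s_0$ is algebraic on every closed fibre. By hypothesis, $\psi$ is positive definite on $\mathcal F_n$. In view of 4.2 and 2.2, it remains to show that the flat classes are spanned by those that are algebraic at $s_0$.

Since $G$ is connected, it is generated as an algebraic group by $G_{\mathrm{geom}}$ and any positive power of $\gamma_{s_0}$. The flat classes are therefore the Tate classes at $s_0$ that are fixed by $G_{\mathrm{geom}}$.

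Consider all smooth connected curves mapping to $S_{\mathbb F}$, with two points $c,c'$, possibly equal, above a chosen geometric point over $s_0$. Each gives an algebraic operator $\tau_{c',c}$ on $H^*(X_{s_0}^n)$ by 1.4(a). The $G_{\mathrm{geom}}$-invariants are fixed by all these operators.

Conversely, let $x$ be fixed by all of them. Taking $c=c'$ shows that $x$ is invariant along each curve. In a connected finite étale cover of an affine neighbourhood of $s_0$, any two points above $s_0$ lie on an irreducible curve. It follows that the stabilizer of $x$ in $\pi_1(S_{\mathbb F})$ meets every coset of every open normal subgroup. Being closed, it is the whole group.

So the flat classes are the common fixed space, inside the Tate classes at $s_0$, of a set of algebraic operators. These operators preserve the $\mathbb Q$-structure formed by the algebraic classes. Their fixed space is therefore spanned by algebraic classes. ∎

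## 5 Unconditional variants

### Motivated classes

The $\mathbb Q_\ell$-spans of the motivated classes (André 1996) contain the algebraic classes and the inverses of the Lefschetz isomorphisms, and they are stable under composition of correspondences. In the proof of Theorem 1, the Lefschetz standard conjecture was used only to show that the operator $u$ of 1.3 is algebraic.

If we allow $h_j\in\mathbb Q_\ell[t]$, the formula for $u$ shows unconditionally that it is a $\mathbb Q_\ell$-linear combination of motivated correspondences. The same is then true of the maps in 1.4. The argument of Section 3 now shows that $G$ is reductive and that the flat classes lie in the span of the motivated classes on every closed fibre. Theorem 3(a) follows from 2.2 and 2.3. ∎

### Hyperplane sections of abelian varieties

Let $A$ be as in Theorem 3(b), of dimension $d+1$, and let $X\to S$ be the family of its smooth hyperplane sections. We check the hypotheses of 4.2.

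The Lefschetz standard conjecture holds for $A$, and hence for each $X_s$ (Kleiman 1968, 2A11, 2.13). We have an orthogonal decomposition $V=I\oplus E$, where $I$ is the image of $H^*(A)$ and $E\subset H^d(X_s)$ is the vanishing cohomology. The projectors are algebraic: in degree $d$, the projector onto $I$ is $i^*L^{-1}i_*$, where $i\colon X_s\hookrightarrow A$.

Lefschetz pencils exist because $k\geq2$. As $d$ is odd, $G_{\mathrm{geom}}=\operatorname{Sp}(E)$ (Deligne 1974, 5.10; 1980, 4.4.1). Frobenius is semisimple on $H^*(A)$. Thus $G$ is reductive, and it is connected once the ground field is large enough.

Let $I'\subset H^*(A)$ be the sum of the spaces $L^aH^j_{\mathrm{prim}}(A)$ with $j+a\le d$. It is an algebraic summand, and restriction maps it isomorphically onto $I$. By (3), restriction multiplies $\psi$ by a positive rational number on each of these spaces.

Let $\varepsilon\in E\otimes E$ be the class of the projector onto $E$. By the first fundamental theorem for $\operatorname{Sp}(E)$, the flat classes are spanned, up to permutation of the factors, by the classes
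$$\varepsilon^{\otimes a}\otimes i^*y,$$
where $y$ is a Tate class in a tensor power of $I'$. The Tate conjecture for the powers of $A$ allows us to take $y$ algebraic. Let $\mathcal F'_n\subset\mathcal F_n$ be the $\mathbb Q$-span of the classes so obtained.

The form $\psi$ is positive definite on the span of the classes $i^*y$, by the Hodge standard conjecture for the powers of $A$. The permuted tensors $\varepsilon^{\otimes a}$ have the same Gram matrix and the same linear relations as their counterparts for a real symplectic space of dimension $\dim E$. There they are fixed by a compatible complex structure, so $\psi$ is positive definite on their span too. Different placements of the factors $E$ and $I$ are orthogonal. Hence $\psi$ is positive definite on $\mathcal F'_n$.

Finally, an element of $\mathcal F_n$ lies in the $\mathbb Q_\ell$-span of $\mathcal F'_n$ and pairs rationally with $\mathcal F'_n$, so it lies in $\mathcal F_n'$. Thus $\mathcal F_n=\mathcal F'_n$, and Theorem 3(b) follows from 4.2 and 2.2. ∎
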